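\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bP}{\mathbb P}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fw}{\mathfrak w}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\Spec}{Spec}

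\title[Descent of the shuffle Hopf algebra]{Descent of the shuffle Hopf algebra to multiple zeta values in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Im, Kim, Le, Ngo Dac and Pham proved that the words indexing Thakur's multiple zeta values (MZV's) form a Hopf algebra over $\Fq$ under the shuffle product. We identify it with the stuffle Hopf algebra and determine how much of its structure passes to the values themselves. The $\Fq$-algebra spanned by the MZV's admits no Hopf algebra structure. It has exactly $q+1$ maximal quotients to which the coproduct descends. They are cofree, and we compute their dimensions. We also find the largest quotient of the shuffle Hopf algebra that coacts on this algebra, and we solve the descent problem at every place of $\Fq(\theta)$. Modulo a prime of degree one, the whole algebra of MZV's is a Hopf algebra.
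\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Classical multiple zeta values} ${}$\par

Let $\mathbb N=\{1,2,\dots\}$. Euler's multiple zeta values (MZV's) are the real numbers
\[ \zeta(n_1,\dots,n_r)=\sum_{0<k_1<\dots<k_r}\frac1{k_1^{n_1}\cdots k_r^{n_r}},\qquad n_i\in\mathbb N,\ n_r\geq2. \]
Hopf algebras enter their theory at two levels. The first is formal: the words that index MZV's form Hopf algebras under the stuffle and shuffle products \cite{Hof00}. The second takes the relations into account: motivic MZV's modulo $\zeta(2)$ form a Hopf algebra, which coacts on the algebra of motivic MZV's \cite{Gon05,Bro12}. This paper concerns the passage from the first level to the second over function fields.

\subsection{Multiple zeta values in positive characteristic} ${}$\par

Let $q$ be a power of a prime $p$. Put $A=\Fq[\theta]$, $K=\Fq(\theta)$, $K_\infty=\Fq((1/\theta))$ and $D_1=\theta^q-\theta$. Thakur's MZV's \cite{Tha04} are the sums
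\[ \zeta_A(n_1,\dots,n_r)=\sum_{\deg a_1>\dots>\deg a_r}\frac1{a_1^{n_1}\cdots a_r^{n_r}}\in K_\infty \]
over monic $a_i\in A$, where $n_i\in\mathbb N$. The weight is $n_1+\dots+n_r$. For a ring $\Fq\subseteq\cO\subseteq K$, let $\cZ_\cO$ be the $\cO$-span of $1$ and the MZV's. It is an $\cO$-algebra \cite{Tha10}. We write $\cZ=\cZ_K$. The only transcendence result that we need is the following.

\begin{theorem}[\cite{Cha14}; \cite{CCM23,IKLNDP24}] \label{thm: dimension}
The algebra $\cZ$ is graded by the weight, and its Hilbert series over $K$ is
\[ h(t)=\frac{1-t^q}{1-t-t^2-\dots-t^q}. \]
\end{theorem}

The composition space $\fC$ is the $\Fq$-vector space whose basis is the set of words in the letters $x_n$, $n\in\mathbb N$. It carries a shuffle product $\shuffle$ and a stuffle product $*$. MZV's and Carlitz multiple polylogarithms give multiplicative maps
\[ \zeta_A\colon(\fC,\shuffle)\to K_\infty,\qquad \Li\colon(\fC,*)\to K_\infty. \]
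The definitions are recalled in \S\ref{sec: review}. Deligne suggested that Thakur's MZV's should carry a Hopf algebra structure (see \cite[\S1.3]{IKLNDP23}), and Shi \cite{Shi18} proposed a coproduct $\Delta$ on $\fC$. Im, Kim, Le, Ngo Dac and Pham proved Shi's conjectures.

\begin{theorem}[{\cite[Theorems A, B and C]{IKLNDP23}}] \label{thm: source}
The triple $(\fC,\shuffle,\Delta)$ is a commutative connected graded Hopf algebra over $\Fq$.
\end{theorem}

Thakur had conjectured that MZV's are linearly independent over $\Fq$. Theorem~\ref{thm: source} would then make $\cZ_{\Fq}$ a Hopf algebra. However, Im, Kim and Ngo Dac \cite{IKND26} found a relation in weight $2q+1$. Hu, Huang, Lai and Li \cite{HHLL26} then determined all $\Fq$-linear relations (see also \cite{Hu26b}). One is therefore led to ask what remains of Theorem~\ref{thm: source} once words are replaced by their values.

Two other lines of work are close to this question. Building on \cite{IKND26}, Hu \cite[\S2]{Hu26a} constructed an isomorphism of algebras $(\fC,\shuffle)\simeq(\fC,*)$ that carries $\zeta_A$ to $\Li$. Over the field $K$, Mishiba \cite{Mis26} constructed an involution of $\cZ/\zeta_A(q-1)\cZ$, a coaction conjectured by Mishiba is the subject of Tsui's paper \cite{Tsu26}, and Lai \cite{Lai26} studied polynomial bases of $\cZ$.

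\subsection{Main results} ${}$\par

We answer the question over $\Fq$ and over every residue field of $K$. Let $k$ be a field containing $\Fq$ and let $S$ be a quotient algebra of $(\fC,\shuffle)\otimes k$. A \emph{Hopf quotient} of $S$ is a quotient algebra of $S$ whose kernel in $\fC\otimes k$ is a Hopf ideal for $\Delta$. We do not require this ideal to be homogeneous.

\subsubsection{Shuffle and stuffle Hopf algebras} ${}$\par

We first identify the Hopf algebra of Theorem~\ref{thm: source}. Let $\Delta_*$ be deconcatenation.

\begin{theoremx} \label{thm: A}
There is a unique morphism of graded coalgebras $\varphi\colon(\fC,\Delta)\to(\fC,\Delta_*)$ with $\Li\circ\varphi=\zeta_A$. It is an isomorphism of Hopf algebras
\[ (\fC,\shuffle,\Delta)\simeq(\fC,*,\Delta_*). \]
\end{theoremx}

The underlying map of algebras is Hu's. We add a formula for it, its compatibility with coproducts and its uniqueness. The argument does not use Theorem~\ref{thm: source}, so it also gives a short proof of that theorem. Another proof of associativity, by means of multiple Eisenstein series, comes from \cite{CCHT26}.

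\subsubsection{Hopf algebras at the places of $K$} ${}$\par

Let $v$ be a place of $K$, with valuation ring $\cO_v\subset K$ and residue field $\mathbb F_v$. The reduction $\cZ(v)=\cZ_{\cO_v}\otimes_{\cO_v}\mathbb F_v$ has Hilbert series $h(t)$.

\begin{theoremx} \label{thm: B}
Let $v$ be a place of $K$ of degree $n$.
\begin{enumerate}
\item The algebra $\cZ(v)$ has a largest Hopf quotient. This is $\cZ(v)$ itself if $v$ is finite and $n=1$, and it is $\cZ(v)/(\zeta_A(q-1))$ otherwise.
\item This Hopf algebra is cofree. Its Hilbert series is
\[ \frac{1-t^{q-1}}{1-t^{q^n-1}}\,h(t)\quad\text{if $v$ is finite},\qquad (1-t^{q-1})\,h(t)\quad\text{if }v=\infty. \]
\item The $\mathbb F_v$-algebra $\cZ(v)$ admits a Hopf algebra structure, induced by $\Delta$ or not, if and only if $n=1$.
\item If $q=p$ and $v$ is finite of degree one, then $\cZ(v)$ is isomorphic to the classical shuffle Hopf algebra on letters $f_m$ of weight $m$, where $p\nmid m$.
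\end{enumerate}
\end{theoremx}

Thus $\cZ_A/\theta\cZ_A$ is a Hopf algebra over $\Fq$ with the same dimensions as $\cZ$.

\subsubsection{The algebra of MZV's over $\Fq$} ${}$\par

Without reduction the answer is negative, for every choice of coproduct.

\begin{theoremx} \label{thm: C}
Neither the $\Fq$-algebra $\cZ_{\Fq}$ nor the $A$-algebra $\cZ_A$ admits a Hopf algebra structure, graded or not. No Hopf algebra structure on the $\Fq$-algebra $(\fC,\shuffle)$ descends along the shuffle map $\fC\otimes K\to\cZ$.
\end{theoremx}

\subsubsection{Hopf quotients and coaction} ${}$\par

The $K$-linear relations among MZV's are spanned by the carry relations of \cite{IKND26,HHLL26}, which are linear in $D_1$. For $\lambda\in\bP^1(k)$, let $H_\lambda$ be the quotient of $\fC\otimes k$ obtained by replacing $D_1$ by $\lambda$ in these relations and, if $\lambda\neq0$, by also imposing $x_{q-1}=0$ (see \S\ref{sec: Hopf ideals}).

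\begin{theoremx} \label{thm: D}
The algebras $H_\lambda$, $\lambda\in\bP^1(k)$, are distinct maximal Hopf quotients of $\cZ_{\Fq}\otimes k$, and every Hopf quotient of $\cZ_{\Fq}\otimes k$ is a quotient of one of them.

In particular, $\cZ_{\Fq}$ has exactly $q+1$ maximal Hopf quotients. They are graded and cofree. For $\lambda=0$, $\lambda\in\Fq^\times$ and $\lambda=\infty$ their Hilbert series are respectively
\[ h(t),\qquad \frac{1-t^{q-1}}{1-t^{q^p-1}}\,h(t),\qquad (1-t^{q-1})\,h(t). \]
\end{theoremx}

Finally we treat coactions. Let $H_\cap$ be the largest common quotient of $H_0$ and $H_\infty$.

\begin{theoremx} \label{thm: E}
Let $H$ be a Hopf quotient of $\fC$. Then $\Delta$ induces a coaction $\cZ_{\Fq}\to\cZ_{\Fq}\otimes H$ if and only if $H$ is a quotient of $H_\cap$. The Hopf algebra $H_\cap$ is cofree, with Hilbert series
\[ \Bigg(\frac{1-t^{q(q-1)}}{(1-t^{q-1})\,h(t)}+\sum_{1\leq i\leq m\leq q-1}t^{m(q-1)+i}\Bigg)^{-1}, \]
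and the $q$-th power of each of its elements of positive weight is zero.
\end{theoremx}

For $k=K$ and $\lambda=D_1$ one has $H_\lambda=\cZ/\zeta_A(q-1)\cZ$. This is the setting of \cite{Mis26,Tsu26}, and we claim no novelty for this member of the family.

\subsection{Organization of the paper} ${}$\par

\begin{itemize}
\item In \S\ref{sec: review} we fix notation and recall the two Hopf algebras of words.
\item In \S\ref{sec: comparison} we prove Theorem~\ref{thm: A}.
\item In \S\ref{sec: carry} we compute the coproducts of the known relations.
\item In \S\ref{sec: structure} we describe $H_\lambda$ and $H_\cap$ by iterated sums. The answer depends on the orbit of $0$ under $c\mapsto c^q+\lambda$.
\item In \S\ref{sec: places} we deduce Theorems~\ref{thm: B} and \ref{thm: C}.
\item In \S\ref{sec: classification} we prove Theorems~\ref{thm: D} and \ref{thm: E} by computing with noncommutative power series.
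\end{itemize}

\section{Review of Hopf algebras of words} \label{sec: review}

Throughout, $k$ is a field containing $\Fq$.

\subsection{Hopf algebras} ${}$\par

For a graded vector space $W$ we write $W_+$ for its part of positive weight and $W(t)$ for its Hilbert series. A graded coalgebra is \emph{cofree} if it is isomorphic to $T(W)=\bigoplus_{r\geq0}W^{\otimes r}$ with deconcatenation, for some $W=W_+$. The coproduct of $\fu$ is written $\sum\fu'\otimes\fu''$. A connected graded bialgebra always has an antipode.

\begin{lemma} \label{lem: derivation}
Let $S$ be a commutative connected graded $k$-algebra that admits a Hopf algebra structure, not necessarily graded. Let $w\geq1$ and let $\nu\colon S_w\to k$ be a linear form vanishing on $S_w\cap S_+^2$. Then $\nu$ extends to a derivation of $S$ of degree $-w$.
\end{lemma}

\begin{proof}
After translating the group scheme $\Spec S$ by a $k$-point, we may assume that the counit has kernel $S_+$. Extend $\nu$ by zero to the other weights. The coproduct followed by $\Id\otimes\nu$ is a derivation of $S$ congruent to $\nu$ modulo $S_+$. Take its homogeneous component of degree $-w$.
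\end{proof}

\subsection{The shuffle Hopf algebra} ${}$\par

The letter $x_n$ has weight $n$, the empty word is $1$, and juxtaposition of words is concatenation. We put $\zeta_A(x_{n_1}\cdots x_{n_r})=\zeta_A(n_1,\dots,n_r)$ and $\zeta_A(1)=1$. Chen's coefficients \cite{Che15} are
\[ \Delta^j_{a,b}=(-1)^{a-1}\binom{j-1}{a-1}+(-1)^{b-1}\binom{j-1}{b-1} \]
if $(q-1)\mid j$ and $0<j<a+b$, and $\Delta^j_{a,b}=0$ otherwise. The bilinear products $\shuffle$ and $\triangleright$ have unit $1$. For $\fa=x_a\fa_-$ and $\fb=x_b\fb_-$ they are given by $\fa\triangleright\fb=x_a(\fa_-\shuffle\fb)$ and
\begin{multline} \label{eq: shuffle}
\fa\shuffle\fb=x_a(\fa_-\shuffle\fb)+x_b(\fa\shuffle\fb_-)+x_{a+b}(\fa_-\shuffle\fb_-)\\
+\sum_{i+j=a+b}\Delta^j_{a,b}\,x_i\big(x_j\shuffle(\fa_-\shuffle\fb_-)\big).
\end{multline}
The coproduct of \cite[\S7.1]{IKLNDP23} is defined by induction on the weight through three rules.
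\begin{enumerate}
\item[(i)] $\Delta(1)=1\otimes1$ and $\Delta(x_1)=1\otimes x_1+x_1\otimes1$.
\item[(ii)] If $\Delta(x_a)=1\otimes x_a+\sum\fa'\otimes\fa''$ and $\fb\neq1$, then
\[ \Delta(x_a\fb)=1\otimes x_a\fb+\sum(\fa'\triangleright\fb')\otimes(\fa''\shuffle\fb''). \]
\item[(iii)] $\Delta(x_1\shuffle x_{w-1})=\Delta(x_1)\shuffle\Delta(x_{w-1})$, which determines $\Delta(x_w)$.
\end{enumerate}

\subsection{The stuffle Hopf algebra} ${}$\par

The stuffle product has unit $1$ and satisfies
\[ \fa*\fb=x_a(\fa_-*\fb)+x_b(\fa*\fb_-)+x_{a+b}(\fa_-*\fb_-). \]
Put $Q=(\fC\otimes k,*,\Delta_*)$. This is the Hopf algebra of quasi-symmetric functions \cite{Hof00}. A word $\fu=x_{n_1}\cdots x_{n_r}$ is evaluated on a sequence $Y=(y_0,\dots,y_{d-1})$ by
\[ \fu(Y)=\sum_{d>d_1>\dots>d_r\geq0}y_{d_1}^{n_1}\cdots y_{d_r}^{n_r}. \]
Subscripts, as in $Y_{<j}$ or $Y_{[i,m]}$, denote subsequences. We have
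\begin{equation} \label{eq: evaluation}
(\fu*\fv)(Y)=\fu(Y)\fv(Y),\qquad \fu(Y)=\sum\fu'(Y_{\geq j})\,\fu''(Y_{<j}).
\end{equation}
Identities in $Q$ and $Q\otimes Q$ can be checked on sequences of indeterminates. For instance, the $q$-th stuffle power of $x_{n_1}\cdots x_{n_r}$ is $x_{qn_1}\cdots x_{qn_r}$. With $\ell_d=\prod_{i=1}^d(\theta-\theta^{q^i})$, the Carlitz multiple polylogarithm of $\fu\in\fC$ is
\[ \Li(\fu)=\lim_{d\to\infty}\fu(1/\ell_0,\dots,1/\ell_{d-1}). \]

Polynomials and power series over $Q$ are always multiplied using $*$. Let $y$ be a variable of weight $1$. Define a linear map $\nabla\colon Q\to yQ[y]$ by $\nabla1=0$ and $\nabla(x_n\fv)=y^n\fv$. It is bijective on $Q_+$, and we denote its inverse by $\int$. The definition of $*$ reads
\begin{equation} \label{eq: Leibniz}
\nabla(\fu*\fv)=\nabla\fu*\fv+\fu*\nabla\fv+\nabla\fu*\nabla\fv.
\end{equation}
Equivalently, $\Id+\nabla\colon Q\to Q[y]$ is a ring homomorphism.

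We identify the full dual $N$ of $Q$ with the ring of formal series in noncommuting variables $z_1,z_2,\dots$. A linear form $\xi$ corresponds to $\sum_\fu\xi(\fu)z_\fu$, where $z_\fu=z_{n_1}\cdots z_{n_r}$. The forms in the next lemma are the noncommutative power sums of \cite{GKLLRT95}.

\begin{lemma} \label{lem: Newton}
The linear forms $\nu$ and $\nu'$ on $Q_+$ that send $x_{n_1}\cdots x_{n_r}$ to $(-1)^{r-1}n_1$ and to $(-1)^{r-1}n_r$ respectively vanish on $Q_+*Q_+$.
\end{lemma}

\begin{proof}
The series $Z(t)=1+\sum z_nt^n$ is evaluation on the sequence $(t)$. Algebra homomorphisms $Q\to k[t,t_1]/(t_1^2)$ form a group under convolution. So $Z(t+t_1)Z(t)^{-1}=1+t_1Z'(t)Z(t)^{-1}$ is such a homomorphism, and $Z'(t)Z(t)^{-1}$ kills $Q_+*Q_+$. At $t=1$ this form is $\nu$. For $\nu'$ exchange the two factors.
\end{proof}

\section{Comparison of the shuffle and stuffle Hopf algebras} \label{sec: comparison}

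In this section $k=\Fq$ and we prove Theorem~\ref{thm: A}. The idea is to treat the numbers $1/\ell_d$ as indeterminates in Carlitz's generating series for power sums.

\subsection{Words of depth one} ${}$\par

Put
\[ E(t)=\sum_{i\geq0}(-1)^i\,x_{q-1}x_{q(q-1)}\cdots x_{q^{i-1}(q-1)}\,t^{q^i}=t-x_{q-1}t^q+\cdots\in Q[[t]]. \]
This series is $\Fq$-linear in $t$ and satisfies $\nabla E=-y^{q-1}E^q$. Define $X_n\in yQ[y]$ by
\[ X(t)=\sum_{n\geq1}X_nt^{n-1}=\frac y{1-yE(t)}. \]
Then $X_n$ is homogeneous of weight $n$ and monic of degree $n$ in $y$. Define $\varphi\colon\fC\to Q$ by
\[ \varphi(1)=1,\qquad \varphi(x_n\fa)=\int X_n*\varphi(\fa). \]
By induction, $\varphi(\fa)-\fa$ is a combination of lexicographically smaller words of the same weight. So $\varphi$ is a graded linear bijection.

\begin{lemma} \label{lem: Chen}
We have $X_a*X_b=X_{a+b}+\sum_{i+j=a+b}\Delta^j_{a,b}\,X_i*\varphi(x_j)$.
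\end{lemma}

\begin{proof}
The series $E^{r-1}$ involves only powers $t^{j-1}$ with $j\equiv r\pmod{q-1}$. Hence
\[ \nabla\frac1E=\frac1{E-y^{q-1}E^q}-\frac1E=\sum_{r\geq1,\ (q-1)\mid r}y^rE^{r-1}=\sum_{j\geq1,\ (q-1)\mid j}X_jt^{j-1}. \]
It follows that $1/E(t)=1/t+\sum_{(q-1)\mid j}\varphi(x_j)t^{j-1}$. Since $E$ is additive, we have $X(t_1)-X(t_2)=X(t_1)X(t_2)E(t_1-t_2)$. Therefore
\[ X(t_1)X(t_2)=\frac{X(t_1)-X(t_2)}{t_1-t_2}+\big(X(t_1)-X(t_2)\big)\sum_{(q-1)\mid j}\varphi(x_j)(t_1-t_2)^{j-1}. \]
Compare the coefficients of $t_1^{a-1}t_2^{b-1}$, using that $(-1)^j=1$ in $\Fq$ when $(q-1)\mid j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: A}} ${}$\par

\subsubsection{Products}
We prove $\varphi(\fa\shuffle\fb)=\varphi(\fa)*\varphi(\fb)$ by induction on the total weight. We may assume that both words are nonempty. By \eqref{eq: shuffle}, the induction hypothesis and Lemma~\ref{lem: Chen},
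\begin{multline*}
\nabla\varphi(\fa\shuffle\fb)=X_a*\varphi(\fa_-)*\varphi(\fb)+X_b*\varphi(\fa)*\varphi(\fb_-)\\
+X_a*X_b*\varphi(\fa_-)*\varphi(\fb_-).
\end{multline*}
By \eqref{eq: Leibniz} this equals $\nabla(\varphi(\fa)*\varphi(\fb))$, as required.

\subsubsection{Coproducts}
For $\fu\in Q_+$ and $\fv\in Q$ put $\fu\triangleright_*\fv=\int(\nabla\fu)*\fv$, so that $x_n\fu_-\triangleright_*\fv=x_n(\fu_-*\fv)$. The previous step gives $\varphi(\fa\triangleright\fb)=\varphi(\fa)\triangleright_*\varphi(\fb)$ for $\fa\in\fC_+$. Since $\Delta_*$ is multiplicative and $\Delta_*(x_n\fw)=1\otimes x_n\fw+\sum x_n\fw'\otimes\fw''$, we have
\[ \Delta_*(\fu\triangleright_*\fv)=1\otimes(\fu\triangleright_*\fv)+\sum_{\fu'\neq1}(\fu'\triangleright_*\fv')\otimes(\fu''*\fv''). \]
As $x_a\fb=x_a\triangleright\fb$, the map $(\varphi\otimes\varphi)^{-1}\Delta_*\varphi$ satisfies rule (ii). It satisfies (i) because $\varphi(x_1)=x_1$, and (iii) because it is multiplicative. Hence it equals $\Delta$.

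\subsubsection{Values}
Let $S_d(n)$ be the sum of $a^{-n}$ over monic $a$ of degree $d$. Let $e_d(t)=t\prod(1-t/a)$, the product being over nonzero $a\in A$ of degree less than $d$. This polynomial is $\Fq$-linear with derivative $1$. Taking its logarithmic derivative at $\theta^d-t$ gives
\[ \sum_{n\geq1}S_d(n)t^{n-1}=\frac1{e_d(\theta^d)-e_d(t)}. \]
Carlitz's formula $S_d(1)=1/\ell_d$ \cite{Car35} shows that $e_d(\theta^d)=\ell_d$. Comparing roots, we get $e_{d+1}=e_d-\ell_d^{1-q}e_d^q$.

By induction on $d$, the value of $E(t)$ on $Y=(1/\ell_0,\dots,1/\ell_{d-1})$ is therefore $e_d(t)$. So the value of $X_n$ on $Y$ at $y=1/\ell_d$ is $S_d(n)$. Hence
\[ \varphi(x_{n_1}\cdots x_{n_r})(Y)=\sum_{d>d_1>\dots>d_r\geq0}S_{d_1}(n_1)\cdots S_{d_r}(n_r). \]
Letting $d\to\infty$ gives $\Li\circ\varphi=\zeta_A$.

\subsubsection{Uniqueness}
Let $\psi\neq\varphi$ be another morphism as in the theorem. Take a word $\fa$ of least weight $w$ with $\psi(\fa)\neq\varphi(\fa)$. The difference $\psi(\fa)-\varphi(\fa)$ is primitive for $\Delta_*$, so it is a nonzero multiple of $x_w$. It is also killed by $\Li$. This contradicts $|\Li(x_w)|_\infty=1$. \qed

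\medskip
From now on we identify the shuffle Hopf algebra with $Q$, and $\zeta_A$ with $\Li$. We write $s=x_{q-1}$. This element is primitive and is fixed by $\varphi$.

\section{Coproduct of the carry relations} \label{sec: carry}

In this section we recall two families of relations and compute their coproducts.

\subsection{The relations} ${}$\par

Define bilinear maps $\alpha,\beta,\gamma\colon Q\times Q\to Q$ by
\begin{gather*}
\alpha(\fu,1)=\fu x_q,\qquad \alpha(\fu,x_n\fv)=\fu(x_qx_n+x_{q+n})\fv,\\
\gamma(1,\fv)=x_1\fv,\qquad \gamma(\fu x_n,\fv)=\fu(x_nx_1+x_{n+1})\fv,\qquad \beta(\fu,\fv)=\gamma(\fu,s*\fv).
\end{gather*}
Their values on a sequence are
\begin{equation} \label{eq: values}
\begin{split}
\alpha(\fu,\fv)(Y)&=\sum_m\fu(Y_{>m})\,y_m^q\,\fv(Y_{\leq m}),\\
\gamma(\fu,\fv)(Y)&=\sum_i\fu(Y_{\geq i})\,y_i\,\fv(Y_{<i}).
\end{split}
\end{equation}
The image of $\gamma$ spans $Q_+$, by induction on the first letter of a word. By \eqref{eq: evaluation}, every linear combination $\rho$ of $\alpha$ and $\beta$ satisfies
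\begin{equation} \label{eq: ideal}
\fw*\rho(\fu,\fv)=\sum\rho(\fw'*\fu,\fw''*\fv).
\end{equation}
We also put
\[ \delta(\fu,\fv,\fw)=\beta(\alpha(\fu,\fv),\fw)-\beta(\fu,\alpha(\fv,\fw)), \]
and define $\delta_0$ in the same way with $\gamma$ in place of $\beta$. The value of $\delta(\fu,\fv,\fw)$ on $Y$ is
\begin{multline} \label{eq: delta}
\sum_{i\leq m}\fu(Y_{>m})\,\fv(Y_{[i,m]})\,\fw(Y_{<i})\,y_m^qy_i\,s(Y_{<i})\\
-\sum_{m<i}\fu(Y_{\geq i})\,\fv(Y_{(m,i)})\,\fw(Y_{\leq m})\,y_m^qy_i\,s(Y_{<i}).
\end{multline}
The value of $\delta_0$ is obtained by omitting the factors $s(Y_{<i})$. In particular,
\begin{equation} \label{eq: delta0}
\delta_0(\fu,\fv,\fw)=\alpha(\fu,\gamma(\fv,\fw))-\alpha(\gamma(\fu,\fv),\fw).
\end{equation}

The next lemma restates the carry and quadruple-carry relations of \cite{IKND26,HHLL26}. They derive from Thakur's fundamental relation \cite{Tha09}. We include the short proof.

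\begin{lemma} \label{lem: relations}
For $\fu,\fv,\fw\in\fC$ we have $\Li\alpha(\fu,\fv)+D_1\Li\beta(\fu,\fv)=0$. If $\fv\in\fC_+$, then $\Li\delta(\fu,\fv,\fw)=0$.
\end{lemma}

\begin{proof}
Put $y_i=1/\ell_i$, $y_{-1}=0$ and $[i]=\theta^{q^i}-\theta$. Then $y_{i-1}=-[i]y_i$ and $[i+1]=[i]^q+D_1$. Induction on $i$ gives $D_1s(Y_{<i})=[i]^qy_i^{q-1}$. Hence $y_{i-1}^q+D_1y_is(Y_{<i})=0$, and the first assertion follows from \eqref{eq: values}.

Consequently $-D_1\Li\delta(\fu,\fv,\fw)$ is the image under $\Li$ of $\alpha(\alpha(\fu,\fv),\fw)-\alpha(\fu,\alpha(\fv,\fw))$. The two double sums given by \eqref{eq: values} differ only by diagonal terms, in which $\fv$ is evaluated on the empty sequence. These vanish if $\fv\in\fC_+$.
\end{proof}

\subsection{Coproducts} ${}$\par

\begin{lemma} \label{lem: coproducts}
For $\rho\in\{\alpha,\gamma\}$ we have
\[ \Delta_*\rho(\fu,\fv)=\sum\rho(\fu,\fv')\otimes\fv''+\sum\fu'\otimes\rho(\fu'',\fv). \]
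For $\rho=\beta$ there is the additional term $\sum\gamma(\fu,\fv')\otimes(s*\fv'')$. Moreover,
\begin{align*}
\Delta_*\delta(\fu,\fv,\fw)={}&\sum\delta(\fu,\fv,\fw')\otimes\fw''+\sum\fu'\otimes\delta(\fu'',\fv,\fw)\\
&+\sum\alpha(\fu,\fv')\otimes\beta(\fv'',\fw)-\sum\beta(\fu,\fv')\otimes\alpha(\fv'',\fw)\\
&+\sum\delta_0(\fu,\fv,\fw')\otimes(s*\fw'')-\sum\gamma(\fu,\fv')\otimes\big(s*\alpha(\fv'',\fw)\big).
\end{align*}
\end{lemma}

\begin{proof}
Cut $Y$ into $Y_{\geq j}$ and $Y_{<j}$. Split the sums \eqref{eq: values} and \eqref{eq: delta} according to the positions of $i$ and $m$ relative to $j$, and apply \eqref{eq: evaluation}. For $i\geq j$ we have $s(Y_{<i})=s(Y_{[j,i)})+s(Y_{<j})$. The summand $s(Y_{<j})$ produces the additional term for $\beta$ and the third line for $\delta$. The other terms for $\delta$ give the first line when $i$ and $m$ lie on the same side of the cut, and the second line when they do not.
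\end{proof}

We shall use these formulas in dual form. Adjoin a noncommuting variable $\eps$ to $N$. For $\xi\in N$ and a linear combination $\rho$ of $\alpha,\beta,\gamma$, put
\[ \rho^*(\xi)=\sum_{\fu,\fv}\xi(\rho(\fu,\fv))\,z_\fu\eps z_\fv,\qquad \delta_0^*(\xi)=\sum_{\fu,\fw,\ \fv\neq1}\xi(\delta_0(\fu,\fv,\fw))\,z_\fu\eps z_\fv\eps z_\fw, \]
the sums being over words. Define $\partial\xi\in N$ by $(\partial\xi)(\fv)=\xi(s*\fv)$. Then $\partial$, $\alpha^*$ and $\gamma^*$ are derivations, the kernel of $\gamma^*$ is $k$, and
\begin{equation} \label{eq: beta dual}
\beta^*(\xi\eta)=\beta^*(\xi)\eta+\xi\beta^*(\eta)+\gamma^*(\xi)\partial\eta.
\end{equation}
Order monomials first by weight, counting $\eps$ with weight $1$, and then lexicographically. A nonzero series $F$ has a least monomial $\lm(F)$, and $\lm(FG)=\lm(F)\lm(G)$. In particular there are no zero divisors.

\subsection{Hopf ideals} \label{sec: Hopf ideals} ${}$\par

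For $\lambda\in k$ let $I_\lambda$ be the span of the image of $\alpha+\lambda\beta$, and let $I_\infty$ be the span of the image of $\beta$. By \eqref{eq: ideal} these are homogeneous ideals of $Q$. Put
\[ \fI_0=I_0,\qquad \fI_\lambda=I_\lambda+s*Q\quad(\lambda\neq0),\qquad \fI_\cap=I_0+I_\infty+s*Q, \]
and let $H_\lambda=Q/\fI_\lambda$ and $H_\cap=Q/\fI_\cap$. Note that $\fI_\cap=\fI_\lambda+\fI_\mu$ whenever $\lambda\neq\mu$.

\begin{proposition} \label{prop: Hopf ideal}
For $\lambda\in\bP^1(k)$ we have $\Delta_*I_\lambda\subseteq I_\lambda\otimes Q+Q\otimes\fI_\lambda$, and $\fI_\lambda$ is the smallest Hopf ideal containing $I_\lambda$.
\end{proposition}

\begin{proof}
The inclusion follows from Lemma~\ref{lem: coproducts}. As $s$ is primitive, $\fI_\lambda$ is a Hopf ideal. Let $\lambda\neq0$ and let $\fI\supseteq I_\lambda$ be a Hopf ideal. Its annihilator $R$ is a subalgebra of $N$. By \eqref{eq: beta dual} we have $\gamma^*(\xi)\partial\xi=0$ for all $\xi\in R$. Since $\ker\gamma^*=k$, it follows that $\partial R=0$. This means that $s\in\fI$.
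\end{proof}

\section{Structure of the quotients} \label{sec: structure}

In this section we show that $H_\lambda$ and $H_\cap$ are cofree and compute their Hilbert series. The method is a discrete version of K.-T.~Chen's treatment of iterated integrals \cite{Che77}.

\subsection{Iterated sums} ${}$\par

Fix one or two linearly independent maps $\rho_j=\mu_j\alpha+\lambda_j\beta$. Let $I$ be the span of all $\rho_j(\fu,\fv)$, and let $I'$ be the span of those with $\fu\in Q_+$. Both are ideals by \eqref{eq: ideal}. Put $P=Q/I'$.

Let $V=k[s,(b_j)_j]$ be the polynomial ring with $s$ of weight $q-1$ and $b_j$ of weight $q$. We make $P$ a $V$-algebra through $s\mapsto x_{q-1}$ and $b_j\mapsto\rho_j(1,1)$. By \eqref{eq: ideal} we have $\rho_j(1,\fv)=b_j\fv$ in $P$. Hence $Q/I=P/\sum_jb_jP$.

Define homomorphisms $\sigma,\tau\colon V\to k[s,y]$ by
\[ \sigma(s)=s,\quad\sigma(b_j)=-\lambda_jys,\qquad\tau(s)=s+y^{q-1},\quad\tau(b_j)=\mu_jy^q. \]
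Let $M=y\,k[s,y]$, viewed as a $V$-module through $\sigma$, and put $\dd=\tau-\sigma\colon V\to M$.

\begin{lemma} \label{lem: connection}
The map $\nabla$ induces a map $P\to M\otimes_VP$ which is bijective on $P_+$. It satisfies $\nabla(g\fv)=\tau(g)\nabla\fv+\dd g\otimes\fv$ for $g\in V$ and $\fv\in P$.
\end{lemma}

\begin{proof}
From the definitions, $\nabla\rho_j(x_n\fu,\fv)=y^n\rho_j(\fu,\fv)$ for $\fu\in Q_+$, and
\[ \nabla\rho_j(x_n,\fv)=y^n\big(\rho_j(1,\fv)+\lambda_jy\,s*\fv\big). \]
So $\nabla$ identifies $P_+$ with $yP[y]\big/\sum_jy(b_j+\lambda_jys)P[y]$, which is $M\otimes_VP$. The ring homomorphism $\Id+\nabla$ sends $s$ to $s+y^{q-1}$, and $\rho_j(1,1)$ to $\rho_j(1,1)+\mu_jy^q+\lambda_jys$. Modulo the elements $b_j+\lambda_jys$ it therefore agrees with $\tau$ on $V$. The formula now follows from \eqref{eq: Leibniz}.
\end{proof}

For $\omega_i\in M$ define elements of $Q$ by $[\,]=1$ and $[\omega_1|\cdots|\omega_r]=\int\omega_1*[\omega_2|\cdots|\omega_r]$. Explicitly,
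\begin{equation} \label{eq: iterated}
[\omega_1|\cdots|\omega_r](Y)=\sum_{d_1>\dots>d_r}\ \prod_{i=1}^r\omega_i\big(s(Y_{<d_i}),y_{d_i}\big).
\end{equation}
We call a homogeneous ideal $\fn\subseteq V_+$ \emph{admissible} if, for homogeneous $g\in V_+$,
\[ g\in\fn\quad\Longleftrightarrow\quad\dd g\in\sigma(\fn)M. \]
Since $\dd(gf)=\tau(g)\dd f+\sigma(f)\dd g$, the direct implication need only be checked on generators of $\fn$.

\begin{proposition} \label{prop: iterated}
Let $\fn$ be admissible, $\bar V=V/\fn$ and $\bar M=M/\sigma(\fn)M$. Let $W$ be a graded complement of $\dd V+\sigma(\fn)M$ in $M$. Then
\[ \psi\colon\bar V\otimes T(W)\to P,\qquad g\otimes\omega_1\cdots\omega_r\mapsto g\,[\omega_1|\cdots|\omega_r] \]
is an isomorphism of $V$-modules. It induces an isomorphism of coalgebras $T(W)\simeq Q/(I+s*Q)$, whose Hilbert series is $1/(\bar V(t)-\bar M(t))$.
\end{proposition}

\begin{proof}
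For homogeneous $g\in\fn$, the element $\nabla g=\dd g\otimes1$ is a sum of terms $\omega\otimes g'$ with $g'\in\fn$ of smaller weight. By induction, $\fn$ maps to zero in $P$. So $\psi$ is well defined.

Put $P'=\bar V\otimes T(W)$. Define $\nabla'\colon P'_+\to M\otimes_VP'=\bar M\otimes T(W)$ by
\[ \nabla'(g\otimes\omega_1\cdots\omega_r)=\dd g\otimes\omega_1\cdots\omega_r+\tau(g)\omega_1\otimes\omega_2\cdots\omega_r, \]
the last term being omitted for $r=0$. Lemma~\ref{lem: connection} gives $\nabla\psi=(\Id\otimes\psi)\nabla'$.

We have $P'_+=(\bar V_+\oplus W)\otimes T(W)$. By admissibility, the map $(\dd,\Id)\colon\bar V_+\oplus W\to\bar M$ is bijective. Up to terms in which the factor from $T(W)$ is shorter, $\nabla'$ equals $(\dd,\Id)\otimes\Id$. Hence $\nabla'$ is bijective.

The map $\psi$ is bijective in weight $0$. If it is bijective in weights less than $w$, then $\Id\otimes\psi$ is bijective in weight $w$, because $M=M_+$. As $\nabla$ and $\nabla'$ are bijective, so is $\psi$ in weight $w$. This proves the first assertion.

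Reducing modulo $V_+$ gives a bijection $T(W)\to Q/(I+s*Q)$. Cutting the sequence in \eqref{eq: iterated} shows that
\[ \Delta_*[\omega_1|\cdots|\omega_r]\equiv\sum_{i=0}^r[\omega_1|\cdots|\omega_i]\otimes[\omega_{i+1}|\cdots|\omega_r]\pmod{Q\otimes(s*Q)}. \]
So this bijection respects coproducts. Finally, $W(t)=\bar M(t)-\bar V(t)+1$.
\end{proof}

\subsection{The Hopf algebras $H_\lambda$} ${}$\par

We take the single map $\alpha+\lambda\beta$, or $\beta$ if $\lambda=\infty$. Then $V=k[s,b]$ and
\begin{equation} \label{eq: Euler}
V(t)-M(t)=\frac1{1-t^{q-1}}\Big(\frac1{1-t^q}-\frac t{1-t}\Big)=\frac1{(1-t^{q-1})h(t)}.
\end{equation}
If $\lambda\in k$ is algebraic over $\Fq$, write $\lambda=\vartheta^q-\vartheta$ in an algebraic closure, and let $n(\lambda)$ be the degree of $\vartheta$ over $\Fq$. Thus $n(\lambda)=1$ exactly when $\lambda=0$, and $n(\lambda)=p$ for $\lambda\in\Fq^\times$.

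\begin{lemma} \label{lem: invariants}
If $\lambda=\infty$ or $\lambda$ is transcendental over $\Fq$, the zero ideal is admissible. Otherwise there is an admissible principal ideal $(f)$ with $f(s,0)\neq0$. The weight of $f$ is $q(q-1)$ if $\lambda=0$, and $q^{n(\lambda)}-1$ if $\lambda\neq0$.
\end{lemma}

\begin{proof}
Let $g\in V_+$ be homogeneous and nonzero.

\medskip
\noindent\textbf{Case 1: $\lambda=\infty$.} Suppose that $\dd g=0$, that is, $g(s+y^{q-1},0)=g(s,-ys)$. Setting $s=0$ shows that $g(\cdot,0)=0$. Then $g(s,-ys)=0$, which is impossible.

\medskip
\noindent\textbf{Case 2: $\lambda=0$.} Take $f=s^q-b^{q-1}$, so that $\sigma f=\tau f=s^q$. If $\dd g\in s^qM$, then setting $s=0$ gives $g(y^{q-1},y^q)=0$. Hence $f$ divides $g$.

\medskip
\noindent\textbf{Case 3: $\lambda\neq0,\infty$.} Divisibility can be checked over an algebraic closure $\bar k$. For $c\in\bar k$ put
\[ L_c=\lambda s-c^qy^{q-1},\qquad G_c=\lambda^qs^q-c^qb^{q-1}. \]
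The polynomials $y$ and $L_c$ are irreducible and pairwise coprime. Up to a constant, $g$ is a product of factors $b$, $s$ and $G_c$ with $c\neq0$. We have
\begin{gather*}
\sigma(b)=-yL_0,\qquad\sigma(\lambda s)=L_0,\qquad\sigma(G_c)=L_0^{q-1}L_c,\\
\tau(b)=y^q,\qquad\tau(\lambda s)=L_c\ \text{ if }c^q+\lambda=0,\qquad\tau(G_{c^q+\lambda})=L_c^q.
\end{gather*}
Define $c_0=0$ and $c_{i+1}=c_i^q+\lambda$. Let $m_i$ be the multiplicity of $L_{c_i}$ in $\sigma g$. The formulas show three things:
\begin{itemize}
\item $m_0>0$;
\item if $c_i\neq0$, then $m_i$ is the multiplicity of $G_{c_i}$ in $g$;
\item the multiplicity of $L_{c_i}$ in $\tau g$ is $qm_{i+1}$ if $c_{i+1}\neq0$, and is the multiplicity of $s$ in $g$ if $c_{i+1}=0$.
\end{itemize}

If $\lambda$ is transcendental, then $c_i\neq0$ for all $i\geq1$. So $\dd g=0$ would give $m_0=q^im_i$ for all $i$, which is impossible.

If $\lambda$ is algebraic, then $c_i=\vartheta^{q^i}-\vartheta$. With $n=n(\lambda)\geq2$, the elements $c_0,\dots,c_{n-1}$ are distinct and $c_n=0$. Put $r_i=q^{n-1-i}$ and
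\[ f=\lambda s\prod_{i=1}^{n-1}G_{c_i}^{r_i}\in k[s,b]. \]
This polynomial has weight $q^n-1$, and $f(s,0)\neq0$. The formulas above give
\[ \sigma f=\tau f=\prod_{i=0}^{n-1}L_{c_i}^{r_i}. \]
Suppose that $\sigma f$ divides $\tau g-\sigma g$. For $0\leq i\leq n-2$ we get
\[ \min(m_i,r_i)=\min(qm_{i+1},r_i)=q\min(m_{i+1},r_{i+1}). \]
Thus $\min(m_i,r_i)=r_i\min(m_{n-1},1)$. Since $m_0>0$, we conclude that $m_i\geq r_i$ for all $i<n$. In particular $L_{c_{n-1}}$ divides $\sigma g$, hence also $\tau g$, so $s$ divides $g$. Therefore $f$ divides $g$.
\end{proof}

\begin{theorem} \label{thm: structure}
For every $\lambda\in\bP^1(k)$, the algebra $Q/I_\lambda$ has Hilbert series $h(t)$ and $H_\lambda$ is cofree.
\begin{enumerate}
\item If $\lambda=\infty$ or $\lambda$ is transcendental over $\Fq$, then $Q/I_\lambda$ is free over $k[s]$ and $H_\lambda(t)=(1-t^{q-1})h(t)$.
\item If $\lambda$ is algebraic over $\Fq$ and $n=n(\lambda)$, then
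\[ H_\lambda(t)=\frac{1-t^{q-1}}{1-t^{q^n-1}}\,h(t). \]
If moreover $n\geq2$, then $Q/I_\lambda$ is free over $k[s]/(s^e)$, where $e=1+q+\dots+q^{n-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop: iterated} gives $Q/I_\lambda\simeq(\bar V/b\bar V)\otimes T(W)$. If $\fn=0$, all assertions follow from \eqref{eq: Euler}.

Let $\fn=(f)$ with $f$ of weight $w$. Since $f(s,0)\neq0$, we have $\sigma f\neq0$ and $\bar V/b\bar V=k[s]/(s^{w/(q-1)})$. Both $V(t)$ and $M(t)$ are multiplied by $1-t^w$ on passing to $\bar V$ and $\bar M$. So $T(W)$ has Hilbert series $(1-t^{q-1})h(t)/(1-t^w)$, and $Q/I_\lambda$ has Hilbert series $h(t)$.

It remains to show that $H_0=Q/I_0$ is cofree. In $H_0$, a word ending in $x_q$ vanishes, and $x_{q+m}$ may be exchanged with $-x_qx_m$ inside any word. Hence the words with no subscript divisible by $q$ span $H_0$. Their generating series is $\big(1-\sum_{q\nmid m}t^m\big)^{-1}=h(t)$, so they form a basis. This basis is stable under deconcatenation.
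\end{proof}

\begin{proposition} \label{prop: infinity}
For $k=\Fq$, the algebras $H_\infty$ and $Q/I_\infty$ are polynomial rings.
\end{proposition}

\begin{proof}
Here $\dd V$ is spanned by the monomials $y^is^j$ with $1\leq i\leq j$ and by the polynomials $g_m=(s+y^{q-1})^m-s^m$. If the weight of $g_m$ is divisible by $p$, then $g_m=g_{m/p}^p$. It follows that, for homogeneous $\omega\in M$, the condition $\omega^p\in\dd V$ implies $\omega\in\dd V$.

By Lemma~\ref{lem: connection}, $[\dd g]=g$ in $P$ for $g\in V_+$. With Proposition~\ref{prop: iterated}, this shows that $\omega\mapsto[\omega]$ identifies $M/\dd V$ with the space of primitive elements of $H_\infty$. As $[\omega]^p=[\omega^p]$, the $p$-th power map is injective on this space.

Since $\Fq$ is perfect, a nonzero homogeneous element of least weight with vanishing $p$-th power would be primitive. So $H_\infty$ is reduced. By Borel's theorem \cite[Theorem 7.11]{MM65}, a commutative connected graded Hopf algebra of finite type over a perfect field is, as an algebra, a tensor product of algebras with one homogeneous generator. Hence $H_\infty$ is a polynomial ring.

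The element $s$ and homogeneous lifts of the generators of $H_\infty$ generate $Q/I_\infty$. They are algebraically independent by comparison of Hilbert series.
\end{proof}

\subsection{The Hopf algebra $H_\cap$} ${}$\par

\begin{proposition} \label{prop: cap}
The Hopf algebra $H_\cap$ has the properties stated in the last sentence of Theorem~\ref{thm: E}. It is a proper quotient of every $H_\lambda$.
\end{proposition}

\begin{proof}
Take the two maps $\alpha$ and $\beta$. Then $V=k[s,a,b]$, with
\[ \sigma(s,a,b)=(s,0,-ys),\qquad\tau(s,a,b)=(s+y^{q-1},y^q,0). \]
Let $\fn$ be generated by $ab$, $s^q-a^{q-1}$ and the monomials $b^is^{q-i}$ with $1\leq i\leq q$. Then $\sigma(\fn)M=s^qM$, and $\dd$ maps each generator into $s^qM$.

Conversely, let $g\in V_+$ satisfy $\dd g\in s^qM$. Modulo $ab$, write $g=g_1(s,a)+b\,g_2(s,b)$. Setting $s=0$ gives $g_1(y^{q-1},y^q)=0$, so $g_1\in\fn$. Then $s^q$ divides $ys\,g_2(s,-ys)$. So every monomial $b^is^j$ of $bg_2$ has $i+j\geq q$, and $g\in\fn$. Thus $\fn$ is admissible.

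We have
\begin{align*}
\bar V(t)&=\frac{1-t^{q(q-1)}}{(1-t^{q-1})(1-t^q)}+\sum_{i\geq1,\ j\geq0,\ i+j<q}t^{qi+(q-1)j},\\
\bar M(t)&=\frac{t\,(1-t^{q(q-1)})}{(1-t)(1-t^{q-1})}.
\end{align*}
Proposition~\ref{prop: iterated} gives cofreeness and the Hilbert series. The $q$-th power of a nonempty word has all its subscripts divisible by $q$, so it already vanishes in $H_0$.

Let $t_0\in(0,1)$ be the root of $1-t-\dots-t^q$. The rational function $1/H_\lambda(t)$ vanishes at $t_0$, whereas $1/H_\cap(t)$ is positive there. Hence $H_\cap\neq H_\lambda$.
\end{proof}

\section{Hopf algebra structures on algebras of MZV's} \label{sec: places}

In this section we return to the values and prove Theorems~\ref{thm: B} and \ref{thm: C}. Let $J\subset Q$ be the $k$-span of the kernel of $\Li\colon\fC\to K_\infty$. It is a homogeneous ideal, and $Q/J=\cZ_{\Fq}\otimes k$. For a place $v$, let $\lambda(v)\in\bP^1(\mathbb F_v)$ be the reduction of $D_1$.

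\begin{lemma} \label{lem: presentation}
We have $\cZ=Q/I_{D_1}$ for $k=K$, and $\cZ(v)=Q/I_{\lambda(v)}$ for $k=\mathbb F_v$. For every $k$ and every $\lambda\in\bP^1(k)$ we have $J\subseteq I_\lambda$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm: A} and Lemma~\ref{lem: relations} give surjections $Q/I_{D_1}\to\cZ$ and $Q/I_{\lambda(v)}\to\cZ(v)$. For $v=\infty$ one first divides the relations by $D_1$. In each weight $\cZ_{\cO_v}$ is finitely generated and torsion-free, hence free. By Theorems~\ref{thm: dimension} and \ref{thm: structure}, all four algebras have Hilbert series $h(t)$. So both surjections are bijective.

In particular $J\subseteq I_\lambda$ for the pairs $(K,D_1)$ and $(\mathbb F_v,\lambda(v))$. This inclusion is insensitive to extension of the field, and every pair $(\Fq(\lambda),\lambda)$ embeds in one of these.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: B}} ${}$\par

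We have $\lambda(\infty)=\infty$. For finite $v$ we may take $\vartheta=\theta\bmod v$, so $n(\lambda(v))=n$. Parts (1) and (2) now follow from Lemma~\ref{lem: presentation}, Proposition~\ref{prop: Hopf ideal} and Theorem~\ref{thm: structure}.

We turn to Part (3). Finite places of degree one are covered by Part (1). The algebra $\cZ(\infty)$ is a polynomial ring by Proposition~\ref{prop: infinity}, and we may declare its generators primitive.

Let $n\geq2$ and suppose that $\cZ(v)$ admits a Hopf algebra structure. By Theorem~\ref{thm: structure} we have $s^e=0$ and $s^{e-1}\neq0$ in $\cZ(v)$, with $e\equiv1\pmod p$. The ideal $I_{\lambda(v)}$ is zero in weight $q-1$, and the form $\nu$ of Lemma~\ref{lem: Newton} has $\nu(s)=-1$. Lemma~\ref{lem: derivation} gives a derivation of $\cZ(v)$ sending $s$ to $-1$. Applying it to $s^e=0$ yields $s^{e-1}=0$, a contradiction.

For Part (4), we have $\cZ(v)=H_0$. By the proof of Theorem~\ref{thm: structure}, its graded dual is the free associative algebra with one generator in each weight $m$ prime to $p$, dual to $x_m$. The form $\nu'$ kills $\fu x_q$ and $\fu(x_qx_m+x_{q+m})\fv$, so it is defined on $H_0$. By Lemma~\ref{lem: Newton}, its component $\nu'_m$ of weight $m$ is primitive in the dual. Since $\nu'(x_m)=m$, the elements $\nu'_m$ with $p\nmid m$ are also free generators. The graded dual of a free algebra on primitive generators is the classical shuffle Hopf algebra. \qed

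\subsection{Proof of Theorem~\ref{thm: C}} ${}$\par

Take $k=\Fq$ and put
\[ \fa=\alpha(x_1,1)=x_1x_q,\qquad\fb=\beta(x_1,1)=x_1x_1x_{q-1}+x_2x_{q-1}. \]
Then $\nu(\fa)=\nu(\fb)=-1$. By \eqref{eq: ideal}, the ideal $I_{-1}$ is spanned in weight $q+1$ by $\fa-\fb$ and $x_1*(x_q-x_1x_{q-1})$. The form $\nu$ kills both elements. As $J\subseteq I_{-1}$, it induces a linear form on the part of weight $q+1$ of $\cZ_{\Fq}$, which vanishes on products.

Suppose that $\cZ_{\Fq}$ admits a Hopf algebra structure. By Lemma~\ref{lem: derivation}, this form extends to a derivation of degree $-(q+1)$. Lemma~\ref{lem: relations} gives
\[ \Li(x_q)\Li(\fb)=\Li(x_1x_{q-1})\Li(\fa). \]
Applying the derivation, we obtain $\Li(x_q)=\Li(x_1x_{q-1})$. This is false: the left side has absolute value $1$ and the right side has absolute value less than $1$.

Now let $v$ be a place of degree at least $2$. A Hopf algebra structure on $\cZ_A$ would induce one on $\cZ(v)$, contrary to Theorem~\ref{thm: B}(3). Suppose finally that some Hopf algebra structure on $(\fC,\shuffle)$ descends to $\cZ$. Its structure maps are defined over $\Fq$, so they make the free $\cO_v$-module $\cZ_{\cO_v}$ a Hopf algebra. This gives the same contradiction. \qed

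\section{Hopf quotients and coaction} \label{sec: classification}

In this section we prove Theorems~\ref{thm: D} and \ref{thm: E}. Let $J^\perp\subset N$ be the annihilator of $J$. For a series $F$, we write $F\equiv0$ if every monomial of $F$ contains two adjacent letters $\eps$. By Lemmas~\ref{lem: relations} and \ref{lem: coproducts}, whenever $\xi$, $\eta$ and $\xi\eta$ belong to $J^\perp$ we have
\begin{equation} \label{eq: key}
\alpha^*(\xi)\beta^*(\eta)-\beta^*(\xi)\alpha^*(\eta)+\delta_0^*(\xi)\,\partial\eta-\gamma^*(\xi)\,\alpha^*(\partial\eta)\equiv0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm: D}} ${}$\par

Each $\fI_\lambda$ is a Hopf ideal containing $J$, by Proposition~\ref{prop: Hopf ideal} and Lemma~\ref{lem: presentation}. If $\fI_\lambda\subseteq\fI_\mu$ with $\lambda\neq\mu$, then $\fI_\mu=\fI_\cap$, contrary to Proposition~\ref{prop: cap}. Theorem~\ref{thm: structure} gives cofreeness and the Hilbert series. By Proposition~\ref{prop: Hopf ideal}, it remains to show that every Hopf ideal $\fI\supseteq J$ contains some $I_\lambda$.

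Let $R\subseteq J^\perp$ be the annihilator of $\fI$. It is a subalgebra of $N$, so \eqref{eq: key} holds for all $\xi,\eta\in R$. Let $R_0=R\cap\ker\partial$, which is the annihilator of $\fI+s*Q$.

\medskip
\noindent\textbf{Case 1: $\alpha^*$ and $\beta^*$ do not both vanish on $R_0$.}
Choose $\eta\in R_0$ without constant term such that $(\alpha^*(\eta),\beta^*(\eta))\neq(0,0)$. Let $\xi\in R$. Multiply \eqref{eq: key} for $(\xi,\eta)$ on the right by $\eta$, and subtract the result from \eqref{eq: key} for $(\xi,\eta^2)$. We get
\[ \alpha^*(\xi)\,\eta\,\beta^*(\eta)-\beta^*(\xi)\,\eta\,\alpha^*(\eta)\equiv0. \]
No monomial here has adjacent letters $\eps$, so the left side is zero. For every basis $\rho_1,\rho_2$ of $k\alpha+k\beta$ we therefore have
\begin{equation} \label{eq: determinant}
\rho_1^*(\xi)\,\eta\,\rho_2^*(\eta)=\rho_2^*(\xi)\,\eta\,\rho_1^*(\eta).
\end{equation}

Choose the basis so that $\rho_2^*(\eta)\neq0$ and its least monomial $m_2$ does not occur in $\rho_1^*(\eta)$. Suppose that $\rho_1^*(\eta)$ is nonzero, with least monomial $m_1$. Taking $\xi=\eta$ gives $m_1\lm(\eta)m_2=m_2\lm(\eta)m_1$. Comparing the parts before the first $\eps$ and after the last $\eps$ shows that $m_1=m_2$, a contradiction.

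So $\rho_1^*(\eta)=0$. By \eqref{eq: determinant}, $\rho_1^*$ vanishes on $R$. This means that $\fI$ contains the image of $\rho_1$, hence some $I_\lambda$.

\medskip
\noindent\textbf{Case 2: $\alpha^*$ and $\beta^*$ vanish on $R_0$.}
We show that $\alpha^*$ vanishes on $R$, so that $\fI\supseteq I_0$. We may assume that $R\neq R_0$, that is, $s\notin\fI$.

We first claim that $R_0\neq k$. Otherwise the homomorphism $\Spec(Q/\fI)\to\mathbb G_a$ defined by $s$ has trivial kernel. A homomorphism of affine group schemes over a field with trivial kernel is a closed immersion \cite[\S15.3]{Wat79}. So $R$ embeds in the dual of $k[s]$. This is a ring of divided power series, in which every element without constant term has vanishing $p$-th power. Since $R$ has no zero divisors, we get $R=k=R_0$, a contradiction.

Fix a nonzero $\kappa\in R_0$ without constant term, and let $\eta\in R$. By \eqref{eq: delta0}, $\delta_0^*$ vanishes on $R_0$. So \eqref{eq: key} gives
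\[ \gamma^*(\kappa)\,\alpha^*(\partial\eta)\equiv0,\qquad\gamma^*(\kappa^2)\,\alpha^*(\partial\eta)\equiv0. \]
Subtracting $\kappa$ times the first relation from the second, we find $\gamma^*(\kappa)\,\kappa\,\alpha^*(\partial\eta)=0$. As $\gamma^*(\kappa)\neq0$, the map $\alpha^*\partial$ vanishes on $R$. Applying it to $\xi\kappa\eta$ gives
\begin{equation} \label{eq: last}
\partial\xi\,\kappa\,\alpha^*(\eta)+\alpha^*(\xi)\,\kappa\,\partial\eta=0\qquad(\xi,\eta\in R).
\end{equation}

Choose $\xi\in R$ with $\xi(s)\neq0$, so that $\lm(\partial\xi)=1$. Suppose that $\alpha^*(\xi)$ is nonzero, with least monomial $m$. Taking $\eta=\xi$ gives $\lm(\kappa)m=m\lm(\kappa)$. This is impossible, because $\eps$ occupies different positions in the two words. So $\alpha^*(\xi)=0$, and \eqref{eq: last} gives $\alpha^*(\eta)=0$ for all $\eta\in R$. \qed

\subsection{Proof of Theorem~\ref{thm: E}} ${}$\par

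The structure of $H_\cap$ was determined in Proposition~\ref{prop: cap}. Over $K$, Lemma~\ref{lem: presentation} and Proposition~\ref{prop: Hopf ideal} give
\[ \Delta_*J\subseteq I_{D_1}\otimes Q+Q\otimes\fI_\cap. \]
So the coproduct of an $\Fq$-linear relation vanishes in $\cZ\otimes_{\Fq}H_\cap$, and hence in the subspace $\cZ_{\Fq}\otimes H_\cap$. Thus $H_\cap$ and all its Hopf quotients coact on $\cZ_{\Fq}$.

Conversely, let $k=\Fq$ and suppose that $H=Q/\fI$ coacts. Let $R$ be the annihilator of $\fI$. Then $J^\perp R\subseteq J^\perp$, and in particular $R\subseteq J^\perp$. So \eqref{eq: key} holds for all $\xi\in J^\perp$ and $\eta\in R$.

In the series for $\Li\delta_0(1,x_1,1)$ given by \eqref{eq: delta}, the term with $i=m=0$ equals $1$ and all other terms have smaller absolute value. Hence $\delta_0(1,x_1,1)\notin J$. We can therefore choose $\xi\in J^\perp$, homogeneous of weight $q+2$, with $\delta_0^*(\xi)=\eps z_1\eps$. For weight reasons, only the third term of \eqref{eq: key} contributes to the coefficient of $\eps z_1\eps$. This coefficient is $\eta(s)$. Thus $s\in\fI$, and $\partial$ vanishes on $R$.

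Next, $J\subseteq I_0\cap I_\infty$ is zero in weight $q$. So we may take $\xi=z_q$ and $\xi=z_1z_{q-1}$, for which $(\alpha^*(\xi),\beta^*(\xi))$ equals $(\eps,0)$ and $(0,\eps)$. Then \eqref{eq: key} shows that $\rho^*(R)\subseteq\eps N$ for $\rho\in\{\alpha,\beta\}$. For $\eta\in R$ without constant term we get
\[ \eta\,\rho^*(\eta)=\rho^*(\eta^2)-\rho^*(\eta)\,\eta\in\eps N. \]
No monomial on the left begins with $\eps$, so $\rho^*(\eta)=0$. Therefore $\fI$ contains $I_0$, $I_\infty$ and $s$, and $H$ is a quotient of $H_\cap$. \qed

\end{document}
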